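\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[The intersection graph of geodesics]{Reconstruction of a compact manifold from the abstract intersection graph of its geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact non-trapping Riemannian manifold of dimension at least three with strictly convex boundary. Form a graph whose vertices are the geodesics that reach a given, arbitrarily small, part of the boundary, and join two vertices when the geodesics meet. Under a generic condition that allows conjugate points, we prove that the isomorphism type of this graph determines $M$ up to a diffeomorphism that preserves geodesics. No coordinates, topology or measure are given on the set of vertices. A generic metric is thus determined up to a constant factor. If the initial vectors of the geodesics are known on some open part of the boundary, the manifold is determined up to isometry.
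\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, problem setting and main results}

Consider a refracting body filled with small sources of light. Part of its surface is covered with detectors, each sensitive to a single ray. Lassas, Saksala and Zhou \cite{LSZ} proved that a generic body can be reconstructed when the detectors cover the whole surface, their positions and orientations are known, and one records for each source all the rays that it emits. We study an experiment in which nothing is known about the detectors. For any two of them, we are told only whether there is a point that both can see. The outcome is an abstract graph, and we show that in dimension three and higher it suffices.

We call a smooth compact connected Riemannian manifold $(M,g)$ \emph{admissible} if its boundary is strictly convex and every geodesic reaches the boundary in finite time. A \emph{chord} is the image of a maximal geodesic of positive length, endpoints included. A \emph{patch} is the closure $\Gamma$ of a non-empty open subset of $\p M$. The choice $\Gamma=\p M$ is allowed.

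\begin{Definition}
The \emph{intersection graph} of $(M,\Gamma)$ has as its vertex set the set $V$ of chords with at least one endpoint in $\Gamma$. Two vertices are adjacent if they have a common point.
\end{Definition}

Objects attached to a second manifold carry a tilde. An isomorphism of intersection graphs is a bijection $F:V\to\wt V$ such that
\begin{equation}\label{eq:iso}
\gamma\cap\delta\neq\emptyset\quad\Longleftrightarrow\quad F(\gamma)\cap F(\delta)\neq\emptyset .
\end{equation}
No regularity of $F$ is assumed, and no map between the boundaries is given.

\begin{Definition}
We say that $(M,g)$ has \emph{perfect focusing} if there are points $x,z\in M$, possibly equal, and a non-empty open set of unit vectors at $x$ whose geodesics all pass through $z$ at a positive time.
\end{Definition}

Perfect focusing is absent for the generic metrics of \cite{LSZ}, for all real-analytic admissible manifolds, and for all simple manifolds (Proposition \ref{pr:generic}). Our main result is the following.

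\begin{Theorem}\label{th:main}
Let $(M,g)$ and $(\wt M,\wt g)$ be admissible manifolds of dimensions at least three without perfect focusing, and let $\Gamma$ and $\wt\Gamma$ be patches. For every isomorphism $F$ of their intersection graphs there is a unique diffeomorphism $\Psi:M\to\wt M$ such that
$$
F(\gamma)=\Psi(\gamma)\quad\text{for all }\gamma\in V.
$$
It maps $\Gamma$ onto $\wt\Gamma$, and it maps every geodesic of $g$ to a reparametrized geodesic of $\wt g$.
\end{Theorem}

Conversely, every such $\Psi$ induces an isomorphism. So the graph is a complete invariant of the manifold, the patch and the unparametrized geodesics. Two supplements give the metric itself. For $\zeta\in T\p M$ with $|\zeta|<1$, let $\gamma^\zeta$ be the chord that leaves $M$ with a unit velocity whose tangential component is $\zeta$.

\begin{Theorem}\label{th:metric}
In the situation of Theorem \ref{th:main} the following hold.
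\begin{enumerate}
\item[(a)] If every first integral of the geodesic flow of $g$ that is a quadratic form in the velocity is a constant multiple of $g$, then $\Psi^*\wt g$ is a constant multiple of $g$.
\item[(b)] Let $\Gamma'\subset\Gamma$ be non-empty and open in $\p M$, and let $\phi:\Gamma'\to\wt\Gamma$ be a local isometry of the boundary metrics. If $F(\gamma^\zeta)=\wt\gamma^{D\phi\,\zeta}$ for all $\zeta\in T\Gamma'$ with $|\zeta|<1$, then $\Psi$ is an isometry that extends $\phi$.
\end{enumerate}
\end{Theorem}

The hypothesis of (a) holds for generic metrics \cite{KM}. Part (b) contains the main theorem of \cite{LSZ} in dimensions $n\geq3$; see the end of Section \ref{sec:metric}.

The hardest step is to recover the topology of the vertex set, which is the topology of the Hausdorff distance. This needs no generic condition.

\begin{Theorem}\label{th:cont}
Every isomorphism between the intersection graphs of two admissible manifolds of dimensions at least three, with arbitrary patches, is a homeomorphism.
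\end{Theorem}

Theorem \ref{th:main} fails in dimension two. Two chords of a simple surface meet exactly when their endpoints interlace or they share an endpoint, so all simple surfaces have the same graph for $\Gamma=\p M$. Some hypothesis is also needed in Theorem \ref{th:metric}, since the Klein model identifies the graph of a hyperbolic ball with that of a Euclidean ball. We do not know whether perfect focusing can be allowed in Theorem \ref{th:main}.

\subsection{Outline of this paper}
Section \ref{sec:prelim} collects facts on chords and discusses the generic property. In Section \ref{sec:cont} we prove Theorem \ref{th:cont}. There we use chains of intersecting chords to build hypersurfaces that can be described in terms of the graph. These show that $F$ is a Borel map on an open set of very short chords, and continuity then spreads along intersections. Sections \ref{sec:top}, \ref{sec:diff} and \ref{sec:metric} recover in turn the topological manifold, its differentiable structure and the metric.

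\subsection{Previous literature}

\subsubsection{Internal sources}
The scattering data of internal sources were introduced in \cite{LSZ}. Related problems, in which differences of arrival times are recorded instead of directions, are treated in \cite{LS,Iv,HILS}. In these works the observation points are known. From \cite{LSZ} we take the idea of locating a point by two rays. From \cite{LS,LSZ} we take the use of the Topalov--Matveev integral \cite{TM} in the last step.

\subsubsection{Broken geodesics and intersection data}
Kurylev, Lassas and Uhlmann \cite{KLU} proved that a compact manifold of dimension at least three is determined by the initial vectors, final vectors and lengths of its once broken geodesics. They need no geometric hypothesis. The dimension count in Lemma \ref{le:test} below also appears in their proof.

The closest result to ours is in Meyerson's thesis \cite{Me1}. It states that a simple manifold of dimension at least three is determined by the set of pairs of inward vectors whose geodesics intersect. For data that also locate the intersections along the geodesics, see \cite{Me2}. Compared with \cite{Me1}, we allow conjugate points, use only a patch, and discard the labelling of the geodesics by boundary vectors.

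\subsubsection{Boundary and scattering rigidity}
Michel \cite{Mi} conjectured that a simple manifold is determined by its boundary distances. This is known for surfaces \cite{PU} and under a convex foliation condition \cite{SUV}. See \cite{Yi} for a recent criterion and an account of the problem. The intersection graph is information of a different kind, and our results do not settle this conjecture.

\subsubsection{The fundamental theorem of projective geometry}
Chow \cite{Ch} proved that a bijection of the lines of a projective space of dimension at least three that preserves intersection in both directions comes from a collineation or, in dimension three, from a duality. Theorem \ref{th:main} is a counterpart for curved spaces. The classical arguments use planes, and a general Riemannian manifold has no totally geodesic surfaces. Bijections that preserve the geodesics of flat tori are classified in \cite{SL}, and the differentiability of homeomorphisms that preserve geodesics is studied in \cite{Br}. Our passage from measurability to continuity is modelled on the Banach--Pettis argument for group homomorphisms.

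\section{Strictly convex manifolds and the generic property}\label{sec:prelim}

Throughout the paper, $M$ is admissible of dimension $n\geq3$. We write $M^\circ$ for its interior and $\Gamma^\circ$ for the interior of $\Gamma$ in $\p M$.

\subsection{The space of chords}
Embed $M$ in a closed Riemannian manifold $N$ of the same dimension. For $\xi\in SM$ let $\gamma_\xi$ be the geodesic with initial velocity $\xi$, and let $\tau(\xi)\geq0$ be its exit time from $M$.

We use the following standard consequences of admissibility; compare \cite[Section 2.1]{LSZ}. The function $\tau$ is continuous on $SM$ and smooth on $SM^\circ$. A chord meets $\p M$ only at its endpoints, and does so transversally. Any two points of $M$ lie on a chord. There is $\rho>0$, smaller than the injectivity radius of $N$, such that the minimizing geodesic between distinct points $x,x'\in M$ with $d(x,x')<\rho$ lies in $M$. We denote the chord that extends it by $\langle x,x'\rangle$.

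A chord is \emph{short} if its length is less than $\rho$. A short chord through two distinct points $x,x'$ equals $\langle x,x'\rangle$.

Put $c(\xi)=\gamma_\xi([-\tau(-\xi),\tau(\xi)])$. This is a chord unless $\xi$ is tangent to $\p M$, in which case it is a boundary point. Let $\G$ be the set of chords. With the Hausdorff distance, $\overline\G=\G\cup\p M=c(SM)$ is compact, and $c$, the length and $\langle\cdot,\cdot\rangle$ are continuous. The set $\G$ is a manifold of dimension $2n-2$, and $c:SM^\circ\to\G$ is a submersion. Convergence in $\G$ is smooth convergence of suitable parametrizations. The relation of having a common point is closed in $\overline\G\times\overline\G$. The set $V\cup\Gamma$ is compact, so $V$ is locally compact.

Distinct chords have only finitely many common points. A chord passes exactly once through all but finitely many of its points. Two different passages through a point, of the same chord or of different chords, have non-parallel velocities.

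\begin{Lemma}\label{le:test}
Let $U\subset S_xM$ be a non-empty open set such that $c(\xi)$ is a short chord for every $\xi\in U$. If a chord $\delta$ meets all these chords, then $x\in\delta$.
\end{Lemma}
\begin{proof}
Otherwise every $\xi\in U$ is, up to sign, the direction of $\exp_x^{-1}(z)$ for some $z\in\delta$ with $0<d(x,z)<\rho$. These directions lie on countably many smooth curves. They cannot fill an open subset of a sphere of dimension $n-1\geq2$.
\end{proof}

\subsection{A generic property}
If $A$ is a point or a chord, put
$$
E_x(A)=\{\xi\in S_xM;\ \gamma_\xi(t)\in A\text{ for some }0<t\leq\tau(\xi)\}.
$$
This set is closed. Indeed, the time $t$ is bounded away from zero except for the finitely many $\xi$ that are tangent to $A$ at $x$. Absence of perfect focusing means that $E_x(z)$ is nowhere dense for all $x,z\in M$.

An open set of geodesics from $x$ may still focus along a curve, as it does in a rotationally symmetric lens. The next lemma shows that such curves are rare.

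\begin{Lemma}\label{le:axes}
Suppose that $M$ has no perfect focusing, and let $x\in M$. Then $E_x(\delta)$ is nowhere dense for all but countably many chords $\delta$.
\end{Lemma}
\begin{proof}
If not, then since $S_xM$ has a countable base, there are distinct chords $\delta_1,\delta_2,\dots$ and a non-empty open set $U$ contained in every $E_x(\delta_i)$. The vectors $t\xi\neq0$ that are regular points of $\exp_x$ and are mapped into $\delta_i$ lie on countably many smooth curves. Their directions form a meagre subset of $S_xM$. Hence, for $\xi$ in a comeagre subset of $U$, the segment $\gamma_\xi((0,\tau(\xi)])$ meets every $\delta_i$ at a point conjugate to $x$.

There are only finitely many conjugate points on this segment. It therefore passes through the countable set $Q=\bigcup_{i\neq j}\delta_i\cap\delta_j$. By Baire's theorem $E_x(z)$ has an interior point for some $z\in Q$, a contradiction.
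\end{proof}

\begin{Lemma}\label{le:triple}
Suppose that $M$ has no perfect focusing. Every non-empty open set $U\subset S_xM\setminus S\p M$ contains three linearly independent vectors whose chords pass through $x$ exactly once and pairwise meet only at $x$.
\end{Lemma}
\begin{proof}
Using Lemma \ref{le:axes}, choose $\xi_1\in U$ such that $\pm\xi_1\notin E_x(x)$ and $E_x(c(\xi_1))$ is nowhere dense. Next choose $\xi_2\in U$, not parallel to $\xi_1$, such that $\pm\xi_2\notin E_x(c(\xi_1))$ and $E_x(c(\xi_2))$ is nowhere dense. Finally choose $\xi_3\in U$ outside the span of $\xi_1,\xi_2$ with $\pm\xi_3\notin E_x(c(\xi_1))\cup E_x(c(\xi_2))$. Each choice excludes only a meagre set.
\end{proof}

\begin{Proposition}\label{pr:generic}
An admissible manifold has no perfect focusing in each of the following cases.
\begin{enumerate}
\item[(i)] It has no conjugate points.
\item[(ii)] Any two points are joined by only finitely many geodesics of any given length.
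\item[(iii)] The metric is real-analytic on a neighborhood of $M$.
\end{enumerate}
\end{Proposition}

By \cite{KPP}, condition (ii) holds, with the bound $2n+2$, for a residual set of metrics on $N$. This bound is the generic hypothesis of \cite{LSZ}.

\begin{proof}
Suppose that $E_x(z)$ has an interior point. By Baire's theorem there are a connected open set $U\neq\emptyset$ and a compact interval $I\subset(0,\infty)$ of length less than $\rho$ such that, for $\xi\in U$, the geodesic $\gamma_\xi$ reaches $z$ within $M$ at a time $\ell(\xi)\in I$. This time is unique, hence continuous. It is smooth by the implicit function theorem, and constant by the Gauss lemma. This contradicts (i) and (ii).

In case (iii), let $K$ be the closed set of $\xi\in S_xN$ with $\gamma_\xi([0,\ell])\subset M$ and $\gamma_\xi(\ell)=z$. Let $\xi$ be a limit of interior points of $K$. By analyticity $\gamma_{\xi'}(\ell)=z$ for all $\xi'$ near $\xi$. The segment $\gamma_\xi([0,\ell])$ can meet $\p M$ only at its ends, and transversally, so the nearby segments from $x$ to $z$ also lie in $M$. Thus the interior of $K$ is closed, and $K=S_xN$.

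The map $\xi\mapsto\dot\gamma_\xi(\ell)$ is a continuous injection $S_xN\to S_zN$, so it is onto. Hence every geodesic from $z$ reaches $x$ within $M$ at time $\ell$. A geodesic through $x$ then never leaves $M$, a contradiction.
\end{proof}

\section{The reconstruction of the topology of the space of chords}\label{sec:cont}

In this section $F:V\to\wt V$ satisfies \eqref{eq:iso}, and perfect focusing is allowed. By symmetry, Theorem \ref{th:cont} follows once we prove that $F$ is continuous.

\subsection{Walls}
Let $\cS\subset V$ be the set of short chords with an endpoint in $\Gamma^\circ$. It is open in $\G$. A point $x\in M^\circ$ is \emph{shallow} if it lies on a member of $\cS$. Let $V_x$ be the compact set of vertices through $x$. If $x$ is shallow, Lemma \ref{le:test} gives
\begin{equation}\label{eq:star}
V_x=\{\delta\in V;\ \delta\text{ meets every member of }V_x\}.
\end{equation}
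In particular $F(V_x)$ is closed in $\wt V$.

Put $m=n-2$. A \emph{wall} is a tuple $w=(\alpha,x_1,\dots,x_m)$ consisting of a vertex and $m$ shallow points. A \emph{chain} of $w$ is a sequence of chords $\gamma_j\in V_{x_j}$ such that consecutive members of $\alpha,\gamma_1,\dots,\gamma_m$ meet. Let $W(w)\subset M$ be the union of the last members $\gamma_m$ of all chains. It is compact. Let $A(w)$ be the closed set of vertices that meet $W(w)$.

\begin{Lemma}\label{le:closed}
The set $F(A(w))$ is closed in $\wt V$.
\end{Lemma}
\begin{proof}
Let $\delta_k\in A(w)$ and $F(\delta_k)\to F(\delta)$. Choose chains $(\gamma_{j,k})_j$ such that $\gamma_{m,k}$ meets $\delta_k$. After passing to a subsequence, $F(\gamma_{j,k})\to\varepsilon_j\in\wt V\cup\wt\Gamma$. Consecutive members of $F(\alpha),\varepsilon_1,\dots,\varepsilon_m,F(\delta)$ meet, and $\varepsilon_j$ meets every member of $F(V_{x_j})$.

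If $\varepsilon_j$ is a chord, it belongs to $F(V_{x_j})$ by \eqref{eq:star}. If it is a point, every member of $F(V_{x_j})$ contains it, and we replace $\varepsilon_j$ by one of these members. Applying $F^{-1}$, we obtain a chain whose last member meets $\delta$.
\end{proof}

\begin{Lemma}\label{le:wall}
Let $\delta$ be a chord with an endpoint $a\in\Gamma^\circ$, and let $B$ be a neighborhood of $a$ in $M$. There is a wall $w$ with $x_1,\dots,x_m\in B$ such that
\begin{enumerate}
\item[(W1)] every chain that consists of short chords is contained in $B$;
\item[(W2)] every chord sufficiently close to $\delta$ meets the last member of such a chain;
\item[(W3)] $W(w)\cap\p M$ is nowhere dense in $\p M$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may assume that $B\cap\p M\subset\Gamma^\circ$, so that all chords contained in $B$ are vertices. Fix an orthonormal basis $e_0,\dots,e_m$ of $T_a\p M$. Starting from $B_m=B$, we choose points $x_m,\dots,x_1$ and neighborhoods $B_m\supset\dots\supset B_0$ of $a$.

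Given $B_j$, take an inward unit vector $u_j$ at $a$ so close to $e_j$ that $c(u_j)$ is short and lies in the interior of $B_j$. Take $x_j\in c(u_j)\cap M^\circ$. Since $\langle x_j,a\rangle=c(u_j)$, there is a compact neighborhood $B_{j-1}$ of $a$, not containing $x_j$, such that for all $b\in B_{j-1}$ the chord $\langle x_j,b\rangle$ is short and lies in the interior of $B_j$.

Finally take $b\in\delta\cap M^\circ$ close to the endpoint $a$, and a chord $\alpha$ through $b$ whose direction is close to $e_0$. Then $\alpha$ lies in the interior of $B_0$. By induction, the $j$th member of a chain of short chords lies in $B_j$. This proves (W1).

The chord $\delta$ is transversal to $\p M$. With sufficiently close choices above, the directions of
$$
\alpha,\ \langle x_1,b\rangle,\dots,\langle x_m,b\rangle,\ \delta
$$
therefore form a basis of $T_bM$. For small $s\in\R^{m+1}$, let $b_0(s)$ be the point of $\alpha$ at signed distance $s_0$ from $b$. Let $b_j(s)$ be the point of $\langle x_j,b_{j-1}(s)\rangle$ at signed distance $s_j$ from $b_{j-1}(s)$. These chords form a chain of short chords. The partial derivatives of $b_m$ at $s=0$ are the first $n-1$ vectors of our basis. So $b_m$ parametrizes a hypersurface that $\delta$ crosses transversally at $b$. Every nearby chord crosses it too, which proves (W2).

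These arguments remain valid after a small perturbation of $x_1,\dots,x_m$. We perturb the points one at a time to obtain (W3). Let $Y_0=\alpha$, and let $Y_j$ be the union of the chords through $x_j$ that meet $Y_{j-1}$. Suppose that $Y_{j-1}\subset f(P)$ for a smooth map $f:P\to N$ with $\dim P=j\leq n-2$. This holds for $j=1$. By Sard's theorem we can arrange that $x_j\notin f(P)$ and that $x_j$ is a regular value of
$$
f^*TN\to N,\qquad (q,v)\mapsto\exp_{f(q)}v .
$$
Its preimage $Q$ is a manifold of dimension $j$, possibly empty, on which $v\neq0$. The directions at $x_j$ of the chords that make up $Y_j$ lie, up to sign, in a smooth image of $Q$. Hence $Y_j$ lies in a smooth image of $Q\times\R$, and the induction continues.

At the last step, these directions lie in a smooth image of a manifold of dimension $n-2$. The exit point is a smooth function on $S_{x_m}M$, so $Y_m\cap\p M$ has measure zero in $\p M$. The set $W(w)\subset Y_m$ is compact, and (W3) follows.
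\end{proof}

\subsection{Measurability}
A wall near the boundary may have chains that contain long chords, for instance when there are geodesic loops. We first use finitely many walls to exclude the long chords.

\begin{Lemma}\label{le:borel}
Arbitrarily close to any point of $\Gamma^\circ$ there is a point $p\in\Gamma^\circ$ with an open neighborhood $B\subset M$ that has the following properties. The set $\U$ of chords contained in $B$ is a subset of $\cS$, and $F|_D$ is continuous for some comeagre set $D\subset\U$.
\end{Lemma}
\begin{proof}
Let $B_0$ be a small compact neighborhood of the given point. The vertices of length at least $\rho$ that meet $B_0$ form a compact set. If $B_0$ is small enough, each of them has an endpoint in $\Gamma^\circ$. By (W2), this compact set is covered by finitely many sets $A(w_i)$, with walls that satisfy (W3). Put
$$
\cO=V\setminus\bigcup_iA(w_i).
$$
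By Lemma \ref{le:closed}, $F(\cO)$ is open in $\wt V$. Every member of $\cO$ that meets $B_0$ is short. By (W3) there is a point $p\in\Gamma^\circ$ with an open neighborhood $B\subset B_0$ that is disjoint from all $W(w_i)$ and satisfies $B\cap\p M\subset\Gamma^\circ$. Then $\U\subset\cO\cap\cS$.

For a wall $w$, let $A_\cO(w)$ be the set of members of $\cO$ that meet the last member of a chain consisting of members of $\cO$. The set $F(A_\cO(w))$ is the projection to the last factor of the set of tuples
$$
(\varepsilon_1,\dots,\varepsilon_m,\varepsilon)\in F(\cO)^{m+1}
$$
such that $\varepsilon_j\in F(V_{x_j})$ and consecutive members of $F(\alpha),\varepsilon_1,\dots,\varepsilon_m,\varepsilon$ meet. This set of tuples is locally closed in $\wt V^{m+1}$. So $F(A_\cO(w))$ is $\sigma$-compact.

Let $\delta\in\U$ have endpoints $a,a'$. Apply Lemma \ref{le:wall} to small disjoint neighborhoods $B_a,B_{a'}\subset B$ of these points. We obtain walls $w,w'$, and we put $C=A_\cO(w)\cap A_\cO(w')$. By (W1), (W2) and the inclusion $\U\subset\cO$, the set $C$ is a neighborhood of $\delta$.

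A chain of $w$ or $w'$ made of members of $\cO$ consists of short chords, because each of them passes through a point of $B_0$. By (W1), every member of $C$ meets both $B_a$ and $B_{a'}$. It is then short, so it equals $\langle b,b'\rangle$ for some $b\in B_a$ and $b'\in B_{a'}$. Thus $C$ shrinks to $\delta$ as $B_a$ and $B_{a'}$ shrink.

Every $\delta\in\U$ therefore has a basis of neighborhoods with $\sigma$-compact images. By the Lindel\"of property, $F$ maps every open subset of $\U$ to a $\sigma$-compact set. Hence $F(\U)$ is a Borel set and $F^{-1}$ is a Borel map on it. By the Lusin--Souslin theorem, the inverse of an injective Borel map between Borel subsets of Polish spaces is Borel \cite[Section 15.A]{Ke}. So $F|_\U$ is Borel. A Borel map has a continuous restriction to a comeagre set \cite[Theorem 8.38]{Ke}.
\end{proof}

\subsection{From measurability to continuity}
Let $\U\subset\cS$ be open. For a parametrized vertex $\delta$ put
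$$
X(\delta)=\{(t,\xi);\ \delta(t)\in M^\circ,\ \xi\in S_{\delta(t)}M,\ \xi\neq\pm\dot\delta(t),\ c(\xi)\in\U\}.
$$
The set $\U^+=\{\delta\in V;\ X(\delta)\neq\emptyset\}$ is open in $V$ and contains $\U$. For $D\subset\U$, we call $\delta\in\U^+$ \emph{$D$-regular} if the pairs $(t,\xi)$ with $c(\xi)\in D$ are dense in $X(\delta)$.

\begin{Lemma}\label{le:regular}
If $F|_D$ is continuous, then so is the restriction of $F$ to the set of $D$-regular vertices.
\end{Lemma}
\begin{proof}
Let $\delta_k\to\delta$, where all these vertices are $D$-regular. By compactness it suffices to show that every subsequential limit $\varepsilon\in\wt V\cup\wt\Gamma$ of $F(\delta_k)$ equals $F(\delta)$.

Let $(t,\xi)\in X(\delta)$ with $c(\xi)\in D$. There are pairs $(t_k,\xi_k)\in X(\delta_k)$ with $\xi_k\to\xi$ and $c(\xi_k)\in D$. Then $F(c(\xi_k))$ meets $F(\delta_k)$ and tends to $F(c(\xi))$. So $\varepsilon$ meets $F(c(\xi))$.

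Suppose that $\varepsilon=F(\delta')$ is a chord. Then $\delta'$ meets $c(\xi)$ for a dense set of pairs in $X(\delta)$, and hence for all of them. By Lemma \ref{le:test}, $\delta'$ contains $\delta(t)$ for an interval of $t$. Thus $\delta'=\delta$.

Suppose that $\varepsilon$ is a point. Then any two of the chords $c(\xi)\in D$ considered above meet. The preceding argument applies with any one of them in the role of $\delta'$. It shows that they all equal $\delta$, which is absurd.
\end{proof}

\begin{Lemma}\label{le:spread}
If $F|_D$ is continuous for a comeagre set $D\subset\U$, then $F$ is continuous on $\U^+$.
\end{Lemma}
\begin{proof}
Let $D_1$ be the set of $D$-regular members of $\U$. By two applications of Lemma \ref{le:regular}, it suffices to show that every $\delta\in\U^+$ is $D_1$-regular.

Let $Z$ be the manifold of tuples $(t,\xi,s,\zeta)$ with $(t,\xi)\in X(\delta)$, $(s,\zeta)\in X(c(\xi))$ and $s\neq0$. Here $c(\xi)$ is parametrized by $s\mapsto\gamma_\xi(s)$. Since $c(\xi)$ is short, $(s,\xi)\mapsto\exp_{\delta(t)}(s\xi)$ is a local diffeomorphism at these points. Hence
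$$
Z\to\U,\qquad (t,\xi,s,\zeta)\mapsto c(\zeta)
$$
is a submersion, and the preimage of $D$ is comeagre in $Z$. Apply the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Ke} in countably many product charts of $Z\to X(\delta)$. For a comeagre set of $(t,\xi)\in X(\delta)$, this preimage is comeagre in the fibre over $(t,\xi)$. The fibre is dense in $X(c(\xi))$, so $c(\xi)\in D_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cont}]
Let $\cS_0$ be the largest open subset of $\cS$ on which $F$ is continuous. By Lemma \ref{le:spread}, $F$ is continuous on $\cS_0^+$. In particular, a member of $\cS$ that meets a member of $\cS_0$ at a point of $M^\circ$ belongs to $\cS_0$.

It follows that $\cS_0$ is closed in $\cS$. Indeed, let $\gamma_k\in\cS_0$ tend to $\delta\in\cS$. Take distinct points $b,b'\in\delta\cap M^\circ$ and points $b_k\in\gamma_k$ tending to $b$. For large $k$ the chord $\langle b_k,b'\rangle$ is in $\cS$, and it meets both $\gamma_k$ and $\delta$ in $M^\circ$. So first this chord, and then $\delta$, belongs to $\cS_0$.

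Choose $\theta>0$ so small that every chord making an angle less than $\theta$ with $\p M$ at an endpoint is short. Let $\Gamma_1$ be a component of $\Gamma^\circ$. The chords that start from $\Gamma_1$ at an angle less than $\theta$ form a connected subset of $\cS$, because $\dim\p M\geq2$. This subset meets $\cS_0$ by Lemmas \ref{le:borel} and \ref{le:spread}. It is therefore contained in $\cS_0$.

Finally, let $\delta\in V$ have an endpoint $a\in\Gamma$. Choose $z\in\Gamma^\circ$ close to $a$ and not an endpoint of $\delta$. Then $\langle z,a\rangle$ makes an angle less than $\theta$ with $\p M$ at $z$. So does $\langle z,b\rangle$, if $b\in\delta\cap M^\circ$ is close enough to $a$. Thus $\langle z,b\rangle\in\cS_0$ and $\delta\in\cS_0^+$. We conclude that $F$ is continuous on all of $V$.
\end{proof}

\section{The reconstruction of the topological manifold}\label{sec:top}

From now on we assume the hypotheses of Theorem \ref{th:main}. Let $V^\circ$ be the interior of $V$ in $\G$. It contains every chord with an endpoint in $\Gamma^\circ$, so it is dense in $V$. By Theorem \ref{th:cont} and invariance of domain, $M$ and $\wt M$ have the same dimension and $F(V^\circ)=\wt V^\circ$.

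For $x\in M$ put
$$
\Lambda_x=\{\gamma\in V^\circ;\ x\in\gamma\},\qquad \Sigma_x=\{\xi\in S_xM;\ c(\xi)\in V^\circ\}.
$$
The set $\Sigma_x$ is open. It is non-empty, since $x$ can be joined to a point of $\Gamma^\circ$. As there is no perfect focusing, $\Lambda_x=\Lambda_{x'}$ implies $x=x'$.

\begin{Lemma}\label{le:piece}
If $F(c(U))\subset\wt\Lambda_y$ for some $y\in\wt M$ and some non-empty open set $U\subset\Sigma_x$, then $F(\Lambda_x)=\wt\Lambda_y$.
\end{Lemma}
\begin{proof}
Every $\gamma\in F^{-1}(\wt\Lambda_y)$ meets all the chords in $c(U)$. If $x\notin\gamma$, then $U\subset E_x(\gamma)\cup(-E_x(\gamma))$, so $E_x(\gamma)$ has an interior point. By Lemma \ref{le:axes} this happens for at most countably many $\gamma$. The complement of a countable set is dense in $\wt\Lambda_y$, and $F^{-1}$ is continuous. Hence $F^{-1}(\wt\Lambda_y)\subset\Lambda_x$.

Now apply the same argument to $F^{-1}$ and the open set $\wt\Sigma_y$. This gives $F(\Lambda_x)\subset\wt\Lambda_y$.
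\end{proof}

\begin{Proposition}\label{pr:homeo}
There is a unique homeomorphism $\Psi:M\to\wt M$ with $F(\gamma)=\Psi(\gamma)$ for all $\gamma\in V$. It maps $\Gamma$ onto $\wt\Gamma$.
\end{Proposition}
\begin{proof}
Let $\Omega$ be the set of $x\in M$ such that $F(\Lambda_x)=\wt\Lambda_y$ for some $y\in\wt M$. This $y$ is unique, and we call it $\Psi(x)$.

\emph{$\Omega$ contains $\Gamma^\circ$.} Let $p\in\Gamma^\circ$, and let $\gamma_k\in\Lambda_p$ shrink to $p$. Since $F$ is a homeomorphism, $F(\gamma_k)$ has no limit point in $\wt V$. So a subsequence tends to a point $q\in\wt\Gamma$. Every member of $F(\Lambda_p)$ meets all the chords $F(\gamma_k)$, and hence contains $q$. By Lemma \ref{le:piece}, $p\in\Omega$ and $\Psi(p)=q$.

\emph{$\Omega$ is closed and $\Psi$ is continuous.} Let $x_k\in\Omega$ tend to $x$, and let $y$ be a subsequential limit of $\Psi(x_k)$. Every member of $\Lambda_x$ is a limit of members of $\Lambda_{x_k}$. So $F(\Lambda_x)\subset\wt\Lambda_y$. By Lemma \ref{le:piece}, $x\in\Omega$ and $\Psi(x)=y$.

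\emph{$\Omega$ is open.} Let $x_0\in\Omega$ and $y_0=\Psi(x_0)$. Choose $\eta_1,\eta_2,\eta_3\in\wt\Sigma_{y_0}$ as in Lemma \ref{le:triple}, with chords $\delta_1,\delta_2,\delta_3$. We claim that three chords $\delta_i'$, sufficiently close to the $\delta_i$, have a common point if they meet pairwise.

By compactness, two of the $\delta_i'$ can meet only on short segments near $y_0$, and therefore in at most one point. Let $P_{ij}$ be the common point of $\delta_i'$ and $\delta_j'$. In local coordinates,
$$
P_{12}-P_{13}=s_1\eta_1',\qquad P_{23}-P_{12}=s_2\eta_2',\qquad P_{13}-P_{23}=s_3\eta_3',
$$
where $s_i\in\R$ and $\eta_i'$ is a mean velocity of $\delta_i'$, close to $\eta_i$. The three vectors sum to zero, and the $\eta_i'$ are linearly independent. So all $s_i$ vanish, which proves the claim.

Write $F^{-1}(\delta_i)=c(\xi_i)$ with $\xi_i\in\Sigma_{x_0}$. Let $x$ be close to $x_0$ and let $\xi_i'\in\Sigma_x$ be close to $\xi_i$. The chords $F(c(\xi_i'))$ are close to the $\delta_i$ and meet pairwise. Fix $\xi_1'$ and $\xi_2'$, and let $y$ be the unique common point of the first two of these chords. By the claim, $y\in F(c(\xi_3'))$ for an open set of vectors $\xi_3'$. Lemma \ref{le:piece} gives $x\in\Omega$.

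Since $M$ is connected, $\Omega=M$. The same construction for $F^{-1}$ gives a continuous inverse of $\Psi$. For $\gamma\in V^\circ$ we have $x\in\gamma$ if and only if $\Psi(x)\in F(\gamma)$. So $F(\gamma)=\Psi(\gamma)$ on $V^\circ$, and by continuity on $V$. The first step gives $\Psi(\Gamma)\subset\wt\Gamma$, and equality follows by symmetry. Finally, any bijection that induces $F$ maps $\Lambda_x$ onto $F(\Lambda_x)$, so it coincides with $\Psi$.
\end{proof}

\section{The reconstruction of the differentiable structure}\label{sec:diff}

The homeomorphism $\Psi$ preserves the boundary. A chord that passes $k$ times through a point has $2k$ branches there if the point is interior, and $k$ branches if it is on the boundary. Hence, if $\gamma\in V$ passes through $x$ exactly once, then $F(\gamma)$ passes through $\Psi(x)$ exactly once.

We use the local form of the fundamental theorem of projective geometry; see \cite{Sh}. It states that a continuous injective map from a convex open subset of $\R^k$ to $\R^k$, $k\geq2$, that takes segments into lines is the restriction of a projective transformation.

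\begin{Lemma}\label{le:dir}
Let $p\in M^\circ$ and $\xi_0\in\Sigma_p$, and suppose that $c(\xi_0)$ passes through $p$ exactly once. Put $q=\Psi(p)$. There is a smooth map $\psi$ from a neighborhood of $\xi_0$ in $S_pM$ to $S_q\wt M$ such that $F(c(\xi))=\wt c(\psi(\xi))$.
\end{Lemma}
\begin{proof}
The chord $F(c(\xi_0))$ passes through $q$ once. So there is a neighborhood of $q$ that every nearby chord meets only within a single minimizing segment. Consequently, there is a small ball $B$ about $p$ with the following property. If $\sigma\subset B$ is a minimizing segment of a chord close to $c(\xi_0)$, then $\Psi(\sigma)$ is the minimizing segment between the images of its endpoints.

Apply this to $\sigma=\gamma_\xi([0,r])$, with $r>0$ small and fixed, and with $\xi$ in a small spherical cap $U$ about $\xi_0$. Let $\psi(\xi)$ be the initial direction of $\Psi(\sigma)$. The map $\psi$ is continuous and $F(c(\xi))=\wt c(\psi(\xi))$. It is injective, because $c$ is injective near $\xi_0$. We show that it maps great circle arcs into great circle arcs.

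In normal coordinates at a point of either manifold, let $a,b$ be unit vectors with $a\cdot b\geq0$. Let $s,t>0$ be small and put $h=\max(s,t)$. By the geodesic equation, the minimizing segment from $sa$ to $tb$ has the form
\begin{equation}\label{eq:sector}
\lambda\mapsto(1-\lambda)sa+\lambda tb+O\big(\lambda(1-\lambda)h^2\big),\qquad 0\leq\lambda\leq1 .
\end{equation}
The main term has length at least $\lambda(1-\lambda)h$. So the direction of the point \eqref{eq:sector} is within $O(h)$ of the direction of the main term, uniformly in $\lambda$ and $s/t$.

Now let $a,b\in U$, and let $\sigma_s$ be the segment from $\exp_p(sa)$ to $\exp_p(2sb)$. As $s\to0$, its direction tends to that of $2b-a$. If $U$ is small enough, its chord is therefore close to $c(\xi_0)$ for small $s$. Let $e$ lie on the arc from $a$ to $b$. By \eqref{eq:sector} there are points $z_s\in\sigma_s$ whose directions $e_s$, seen from $p$, tend to $e$.

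Seen from $q$, the point $\Psi(z_s)$ has direction $\psi(e_s)$. It lies on the minimizing segment between two points that have directions $\psi(a)$ and $\psi(b)$ and tend to $q$. By \eqref{eq:sector} in $\wt M$, the limit $\psi(e)$ lies on the arc from $\psi(a)$ to $\psi(b)$.

In central projection charts, $\psi$ thus satisfies the hypotheses of the theorem quoted above, with $k=n-1\geq2$. Hence it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $x_0\in M$. By Lemma \ref{le:triple} there are distinct chords $\gamma_1,\gamma_2\in\Lambda_{x_0}$ that pass through $x_0$ once. On $\gamma_i$ choose a point $p_i\in M^\circ\setminus\{x_0\}$, close to $x_0$ along $\gamma_i$, through which $\gamma_i$ passes once. For $x\in M$ near $x_0$, let $\xi_i(x)$ be the initial direction of the minimizing segment from $p_i$ to $x$. By Lemma \ref{le:dir},
$$
F(\langle p_i,x\rangle)=\wt c(\eta_i(x)),\qquad\eta_i(x)=\psi_i(\xi_i(x)),
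$$
where $\eta_i$ is smooth. The point $\Psi(x)$ lies on both of these chords, so
\begin{equation}\label{eq:tri}
\Psi(x)=\wt\gamma_{\eta_1(x)}(t_1(x))=\wt\gamma_{\eta_2(x)}(t_2(x))
\end{equation}
for some $t_1(x),t_2(x)\in\R$. These functions are continuous at $x_0$, because $F(\gamma_i)$ passes through $\Psi(x_0)$ once.

The two velocities at $\Psi(x_0)$ are linearly independent. The implicit function theorem, applied to two suitable components of the second equality in \eqref{eq:tri}, shows that $t_1$ and $t_2$ are smooth near $x_0$. So $\Psi$ is smooth, up to the boundary. By symmetry it is a diffeomorphism.

Let $T$ be the difference of the Levi-Civita connections of $g$ and $\Psi^*\wt g$. For $x\in M^\circ$ and $\xi\in\Sigma_x$, the curve $\gamma_\xi$ is a reparametrized geodesic of $\Psi^*\wt g$. So $T_x(\xi,\xi)\wedge\xi=0$. This homogeneous polynomial identity holds on an open set of directions, and hence for all $\xi$. Thus the two metrics have the same unparametrized geodesics. The remaining assertions are in Proposition \ref{pr:homeo}.
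\end{proof}

\section{The reconstruction of the Riemannian metric}\label{sec:metric}

Put $g'=\Psi^*\wt g$ and $f=\det g/\det g'$. Since $g$ and $g'$ have the same unparametrized geodesics, \cite[Theorem 1]{TM} shows that
$$
I(\xi)=f^{2/(n+1)}g'(\xi,\xi)
$$
is constant along the geodesic flow of $g$. If $I=\kappa g$ at a point, then taking determinants gives $f^{(n-1)/(n+1)}=\kappa^n$ there. Consequently,
\begin{equation}\label{eq:scale}
I=\kappa g\quad\Longrightarrow\quad g'=\kappa^{-(n+1)/(n-1)}g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:metric}]
Part (a) follows at once from \eqref{eq:scale}.

For (b), let $z\in\Gamma'$. Every member of $F(\Lambda_z)$ contains $\phi(z)$, so $\Psi(z)=\phi(z)$ by Lemma \ref{le:piece}. Let $\nu$ and $\wt\nu$ be the outer unit normals at $z$ and $\phi(z)$, and write
$$
D\Psi\,\nu=D\phi\,u+\mu\wt\nu,\qquad u\in T_z\p M,\quad\mu>0.
$$
If $\zeta\in T_z\p M$ and $|\zeta|<1$ is close to $1$, then $\gamma^\zeta$ is short and passes through $z$ once. Therefore $D\Psi$ maps its exit vector $\zeta+\sqrt{1-|\zeta|^2}\,\nu$ to a positive multiple of $D\phi\,\zeta+\sqrt{1-|\zeta|^2}\,\wt\nu$. The normal components show that this multiple is $\mu$. The tangential components then give
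$$
\zeta+\sqrt{1-|\zeta|^2}\,u=\mu\zeta .
$$
Comparing this with the same equation for $-\zeta$, we find $u=0$ and $\mu=1$. Hence $g'=g$ on $T_zM$ for all $z\in\Gamma'$.

Let $x\in M^\circ$. The vectors $\xi\in S_xM$ whose geodesics exit through $\Gamma'$ form a non-empty open set, and $I(\xi)=1$ on this set. So the quadratic forms $I$ and $g$ agree at $x$. By \eqref{eq:scale} with $\kappa=1$, we get $g'=g$.
\end{proof}

We finish by explaining how the theorem of \cite{LSZ} follows when $n\geq3$. The data there are the sets
$$
R(x)=\{\zeta\in T\p M;\ |\zeta|<1,\ x\in\gamma^\zeta\},\qquad x\in M^\circ,
$$
and one assumes that the differential of a diffeomorphism $\phi:\p M\to\p\wt M$ carries this family onto the corresponding family of $\wt M$. The union of the sets $R(x)$ is the open unit ball bundle, so $\phi$ is an isometry. Two vectors define the same chord exactly when they belong to the same sets $R(x)$. Thus $D\phi$ induces a homeomorphism $F:\G\to\wt\G$.

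The map $F$ and its inverse preserve the relation of meeting at an interior point. They therefore preserve its closure, which is the relation of meeting in $M$. By Proposition \ref{pr:generic}(ii), Theorem \ref{th:metric}(b) applies with $\Gamma'=\Gamma=\p M$, and the two manifolds are isometric.

\end{document}
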